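\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,array,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Scaling of Polar Codes Beyond the Bhattacharyya Process: A Universal Exponent of $4.14$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a binary memoryless symmetric channel of capacity $I(W)$. Under successive cancellation decoding, polar codes of rate $R$ attain a prescribed error probability with block length $O((I(W)-R)^{-\mu})$, and the best such $\mu$ is the scaling exponent. Mondelli, Hassani, and Urbanke proved that $\mu\le 4.714$ for every $W$. Wang, Lin, Vardy, and Gabrys lowered this bound to $4.63$.

We prove that $\mu\le 4.14$ for every $W$. This is below the value $4.2$ conjectured for the binary symmetric channel, and close to the numerical estimate $\mu\approx 4$ for the Gaussian channel. The proof follows two quantities through polarization: the capacity, and the difference between the Bhattacharyya parameter and the minimum mean square error. A new information combining inequality shows that an explicit function of these two quantities contracts at each step.
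\end{abstract}

\section{Introduction}\label{sec:intro}

{\bf Block Length and Gap to Capacity.} Suppose that we want to communicate over a channel $W$ at a rate $R$ close to the capacity $I(W)$, with block error probability $P_{\rm e}$ below a given target. If a family of codes needs a block length $N$ of order $(I(W)-R)^{-\mu}$ for this task, then $\mu$ is called its \emph{scaling exponent}. Random codes have $\mu=2$, which is optimal \cite{PPV10}. Polar codes \cite{Ari09} achieve the capacity of every binary memoryless symmetric channel (BMSC) with successive cancellation (SC) decoding of complexity $O(N\log N)$. Their scaling exponent is larger than $2$, and its exact value is unknown.

{\bf Existing Results for Polar Codes.} The finiteness of $\mu$ was proved in \cite{GX15,HAU14}. The bounds of \cite{HAU14} are $3.579\le\mu\le 6$, and the upper bound was reduced to $5.702$ in \cite{GB14}. Mondelli, Hassani, and Urbanke \cite{MHU16} obtained $\mu\le 4.714$ for all BMSCs and $\mu\le 3.639$ for the binary erasure channel (BEC). They construct a function of the Bhattacharyya parameter whose mean decays geometrically under polarization, and their computations indicate that this method stops at about $4.695$. Wang, Lin, Vardy, and Gabrys \cite{WLVG23} observed that a channel produced by a variable-node step is bounded away from the binary symmetric channel (BSC), which is the worst case in \cite{MHU16}. With a computer-assisted iteration that remembers the recent steps, they reached $\mu\le 4.63$. To our knowledge, this is the best universal bound so far.

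For specific channels, the non-rigorous estimates are considerably smaller: $\mu\approx 3.627$ for the BEC, $\mu\approx 4$ for the binary-input Gaussian channel \cite{KMTU10}, and, according to a conjecture recorded in \cite{MHCG21}, $\mu\approx 4.2$ for the BSC.

{\bf Contribution of the Present Work.} Our results concern the original polar codes and the SC decoder.
\begin{enumerate}
\item \emph{Universal upper bound.} We show that $\mu\le 4.14$ for every BMSC. In particular, the scaling exponent of the BSC is smaller than $4.2$.
\item \emph{Information combining inequality.} We measure how far a channel is from a BEC by a quantity that we call its \emph{surplus}. We prove that a channel whose capacity polarizes slowly must lose surplus. The inequality comes from minimizing a tridiagonal quadratic form in the moments of the channel.
\end{enumerate}
The numerical part of the proof consists of seven short recursions and three polynomial inequalities in one variable. Certificates for all of them are included.

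Section \ref{sec:prel} fixes the notation. Section \ref{sec:main} states and proves the new bound, and Section \ref{sec:concl} describes what remains open. The lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prel}

Let $X$ be a uniform bit, let $Y$ be the corresponding output of a BMSC $W$, and set $\Theta=\mathbb P(X=0\mid Y)-\mathbb P(X=1\mid Y)$. The capacity and the Bhattacharyya parameter are
\[
I(W)=1-\mathbb E\Big[h_2\Big(\frac{1-\Theta}{2}\Big)\Big],\qquad Z(W)=\mathbb E\big[\sqrt{1-\Theta^2}\big],
\]
where $h_2$ is the binary entropy function. They satisfy \cite{Ari09}
\begin{equation}\label{eq:IZ}
1-Z(W)\le I(W)\le\sqrt{1-Z(W)^2}.
\end{equation}

Take two independent copies $(X_1,Y_1)$, $(X_2,Y_2)$ of $(X,Y)$. One polarization step produces the BMSC $W^0$ from $X_1\oplus X_2$ to $(Y_1,Y_2)$ and the BMSC $W^1$ from $X_2$ to $(Y_1,Y_2,X_1\oplus X_2)$. With $z=Z(W)$, we have \cite{Ari09}, \cite[Exercise 4.62]{RU08}
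\begin{gather}
I(W^0)+I(W^1)=2I(W),\label{eq:chain}\\
z\sqrt{2-z^2}\le Z(W^0)\le 2z-z^2,\qquad Z(W^1)=z^2.\label{eq:Z}
\end{gather}
Let $W_0=W$, let $W_n$ be $W_{n-1}^0$ or $W_{n-1}^1$ according to independent fair coins, and write $Z_n=Z(W_n)$. Given $\eta>0$, consider the polar code of length $N=2^n$ that sends information on the synthetic channels with Bhattacharyya parameter at most $\eta$. By \cite[Proposition 2]{Ari09}, its rate and its SC error probability satisfy
\begin{equation}\label{eq:code}
R=\mathbb P(Z_n\le\eta),\qquad P_{\rm e}\le N\eta .
\end{equation}

We will use the moments $m_k(W)=\mathbb E[\Theta^{2k}]$, a standard tool in information combining (see, e.g., \cite{RU08,Boc12}). Expanding the integrands above in power series gives
\begin{equation}\label{eq:series}
I(W)=\sum_{k\ge1}w_km_k,\qquad 1-Z(W)=\sum_{k\ge1}b_km_k,
\end{equation}
where
\[
w_k=\frac{1}{2k(2k-1)\ln 2},\qquad b_k=\frac{1}{(2k-1)4^k}\binom{2k}{k}.
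\]
Both sequences sum to $1$. Their tails are denoted by $\bar w_k=\sum_{j>k}w_j$ and $\bar b_k=\sum_{j>k}b_j=\binom{2k}{k}4^{-k}$.

The minimum mean square error in estimating $(-1)^X$ from $Y$ is $1-m_1$. We define the \emph{surplus} of $W$ as
\begin{equation}\label{eq:S}
S(W)=Z(W)-(1-m_1(W))=\mathbb E\big[\sqrt{1-\Theta^2}-(1-\Theta^2)\big].
\end{equation}
It lies in $[0,1/4]$, and it vanishes exactly when $|\Theta|\in\{0,1\}$ almost surely, i.e., when $W$ is equivalent to a BEC.

\section{Improved Universal Upper Bound on the Scaling Exponent}\label{sec:main}

We first show that a contracting function of the channel bounds the scaling exponent, and then we exhibit such a function. Section \ref{sub:stat} contains the two statements, and Sections \ref{sub:p1} and \ref{sub:p2} contain their proofs.

\subsection{Main Result: Statement and Discussion}\label{sub:stat}

By a \emph{potential} we mean a bounded non-negative function $V$ on the set of BMSCs that, for each $\epsilon>0$, is bounded away from $0$ on the channels with $Z(W)\in[\epsilon,1-\epsilon]$.

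\begin{theorem}[From Potential to Scaling Exponent]\label{th:pot}
Let $\mu>2$. Suppose that a potential $V$ and a constant $\lambda<2^{-1/\mu}$ satisfy
\begin{equation}\label{eq:contr}
\frac{V(W^0)+V(W^1)}{2}\le\lambda V(W)\qquad\mbox{for every BMSC }W.
\end{equation}
Fix $p_{\rm e}\in(0,1)$ and $\nu\ge0$. Then, for every BMSC $W$ and every $R\in(0,I(W))$, there is a polar code of rate at least $R$ whose block length and SC error probability satisfy
\begin{equation}\label{eq:main}
N\le\frac{\beta}{(I(W)-R)^{\mu}},\qquad P_{\rm e}\le \frac{p_{\rm e}}{N^{\nu}},
\end{equation}
where the constant $\beta$ depends neither on $W$ nor on $R$.
\end{theorem}

\begin{theorem}[Scaling Exponent at Most $4.14$]\label{th:main}
Define
\begin{align}
\phi(t)&=(1-t^2)(1+0.013\,t+0.054\,t^2+0.005\,t^3),\label{eq:phi}\\
\Phi(W)&=\phi(2I(W)-1)+1.97\,S(W).\label{eq:Phi}
\end{align}
Then $V=\Phi^{5/7}$ is a potential, and it satisfies \eqref{eq:contr} with $\lambda=0.79104^{5/7}<2^{-1/4.14}$. Hence, \eqref{eq:main} holds with $\mu=4.14$ for every BMSC.
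\end{theorem}

The case $\nu=0$ is the usual setting of a fixed error probability. Two remarks precede the proofs. The first explains the form of $\Phi$, and the second concerns faster decay of $P_{\rm e}$.

\begin{rmk}[Role of the Surplus]
The capacities of $W^0$ and $W^1$ are furthest apart when $W$ is a BEC. The shortfall for another channel is $\delta=I(W^0)-I(W)^2$, and a potential that depends only on the capacity must allow for the worst value of $\delta$ at every step. However, Lemma \ref{lm:comb} below, with $\xi=0$, gives
\[
\frac{S(W^0)+S(W^1)}{2}+\delta\le S(W)-0.699\,S(W)^2 .
\]
Thus, every shortfall is paid for by a larger drop in the mean surplus. The second term of \eqref{eq:Phi} lets the potential profit from this drop. In this way the observation of \cite{WLVG23}, that synthetic channels cannot remain extremal, is built into a one-step inequality.
\end{rmk}

\begin{rmk}[Moderate Deviations]
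The proof of \cite[Theorem 7]{MHU16} uses its hypothesis only through $\mu>2$ and the estimate $\mathbb P(Z_n\le2^{-n})\ge I(W)-C2^{-n/\mu}$, which follows from \eqref{eq:good} below. Therefore, that theorem holds with $\mu=4.14$. That is, for $\gamma\in(1/(1+\mu),1)$, a block length $N=O((I(W)-R)^{-\mu/(1-\gamma)})$ suffices to have $P_{\rm e}\le N2^{-N^{\kappa}}$, where $\kappa=\gamma\, h_2^{-1}\big((\gamma(\mu+1)-1)/(\gamma\mu)\big)$.
\end{rmk}

\subsection{From Potential to Scaling Exponent: Proof of Theorem \ref{th:pot}}\label{sub:p1}

The argument adapts Lemmas 5 and 6 of \cite{MHU16} to functions of the whole channel. The idea of passing to a small power of $Z_n(1-Z_n)$ is taken from there.

\begin{IEEEproof}
As $\mu>2$, we may increase $\lambda$ so that $2^{-1/2}<\lambda<2^{-1/\mu}$. Choose $\alpha\in(0,1/4]$ with $\lambda2^{\alpha(1+\nu)}<2^{-1/\mu}$, and set $\psi(z)=(z(1-z))^\alpha$.

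Let $z=Z(W)$. By \eqref{eq:Z}, $1-Z(W^0)\le1-Z(W^0)^2\le(1-z^2)^2$ and $Z(W^0)\le z(2-z)$. Since $(2-z)(1+z)^2\le4$ on $[0,1]$, we obtain
\[
\frac{\psi(Z(W^0))+\psi(Z(W^1))}{2}\le\frac{(4(1-z))^\alpha+(2z)^\alpha}{2}\,\psi(z).
\]
For $z\notin[\epsilon,1-\epsilon]$, the fraction on the right is at most $2^{-1/2}+(4\epsilon)^\alpha/2$. Fix $\epsilon$ so that this is at most $\lambda$. For $z\in[\epsilon,1-\epsilon]$, the left side is at most $1\le C_1V(W)$ for some constant $C_1$. Consequently,
\[
\mathbb E[\psi(Z_n)]\le\lambda\,\mathbb E[\psi(Z_{n-1})]+C_1\mathbb E[V(W_{n-1})].
\]
By \eqref{eq:contr}, $\mathbb E[V(W_{n-1})]\le\lambda^{n-1}\sup V$. Induction then gives $\mathbb E[\psi(Z_n)]\le C_2\,n\lambda^n$ for $n\ge1$, with $C_2$ independent of $W$.

Let $n\ge1$ and $\eta=p_{\rm e}2^{-n(1+\nu)}\le1/2$. If $Z_n\ge1-\eta$, then $I(W_n)\le\sqrt{2\eta}$ by \eqref{eq:IZ}. If $\eta<Z_n<1-\eta$, then $\psi(Z_n)\ge(\eta/2)^\alpha$. Hence, by \eqref{eq:chain} and Markov's inequality,
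\[
I(W)=\mathbb E[I(W_n)]\le\mathbb P(Z_n\le\eta)+(2/\eta)^\alpha C_2\,n\lambda^n+\sqrt{2\eta}.
\]
By the choice of $\alpha$ and because $\mu>2$, there is $C\ge1$, independent of $W$ and $n$, such that
\begin{equation}\label{eq:good}
\mathbb P\big(Z_n\le p_{\rm e}2^{-n(1+\nu)}\big)\ge I(W)-C2^{-n/\mu}.
\end{equation}
Take the least $n\ge1$ for which $C2^{-n/\mu}\le I(W)-R$. Then \eqref{eq:code} gives \eqref{eq:main} with $\beta=2C^\mu$.
\end{IEEEproof}

\subsection{Contraction of the Potential: Proof of Theorem \ref{th:main}}\label{sub:p2}

We need three lemmas. The first, proved in Appendix \ref{app:step}, expresses one polarization step through the moments. The second, proved in Appendix \ref{app:comb}, eliminates the moments. The third, proved in Appendix \ref{app:poly}, collects the remaining inequalities in one variable.

\begin{lemma}[Evolution of Capacity and Surplus]\label{lm:step}
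Let $W$ be a BMSC with capacity $I$ and surplus $S$. Set
\[
d_k=m_1-m_k,\qquad L=\sum_{k\ge1}w_kd_k,\qquad \delta=\sum_{k\ge1}w_kd_k^2-L^2 .
\]
Then $S=\sum_kb_kd_k$, $\delta\ge0$, and
\begin{align}
I(W^0)&=I^2+\delta,\qquad I(W^1)=2I-I^2-\delta,\label{eq:Istep}\\
S(W^0)&=2IS+2SL-\sum_{k\ge1}b_kd_k^2,\label{eq:S0}\\
S(W^1)&=2(1-I)S+S^2-2SL-\sum_{k\ge1}(d_{k+1}-d_k)^2.\label{eq:S1}
\end{align}
\end{lemma}

\begin{lemma}[Information Combining Inequality]\label{lm:comb}
In the notation of Lemma \ref{lm:step}, let $t=2I-1$. For every $\xi\in[-0.45,0.45]$,
\begin{equation}\label{eq:comb}
\frac{1-\xi}{2}S(W^0)+\frac{1+\xi}{2}S(W^1)+\delta\le(1-\xi t)S-\Gamma(\xi)S^2,
\end{equation}
where $\Gamma(\xi)=0.699-0.246\,\xi-0.7\,\xi^2>0$.
\end{lemma}

The weight $\xi$ will depend on the capacity. Define the following polynomials in $t$:
\begin{equation}\label{eq:polys}
\begin{split}
\Delta&=(1-t^2)/2,\qquad \xi=0.33\,t+0.12\,t^3,\\
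K&=0.209+0.031\,t^2+0.01\,t^4-0.021\,t^6,\\
M&=1-\xi t-(1-t^2)K,\\
\bar\phi&=\tfrac{1-\xi}{2}\,\phi(t-\Delta)+\tfrac{1+\xi}{2}\,\phi(t+\Delta),\\
r&=(1-\xi)\,\phi'(t-\Delta)-(1+\xi)\,\phi'(t+\Delta).
\end{split}
\end{equation}
For $t\in[-1,1]$, we have $|\xi|\le0.45$ and $t\pm\Delta\in[-1,1]$.

\begin{lemma}[Inequalities in One Variable]\label{lm:poly}
For every $t\in[-1,1]$,
\begin{gather}
r\le1.97,\label{eq:i}\\
\bar\phi+\frac{1.97\,(1-t^2)^2K^2}{4\,\Gamma(\xi)}\le M\phi(t),\label{eq:ii}\\
M\left(\frac{(1-\xi)^{-5/2}+(1+\xi)^{-5/2}}{2}\right)^{2/5}\le0.79104.\label{eq:iii}
\end{gather}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
On $[-1,1]$ we have $\phi(t)\ge0.98(1-t^2)$. Together with \eqref{eq:IZ} and $0\le S\le1/4$, this shows that $V$ is a potential. Moreover, $\phi$ is concave on $[-1,1]$, because $\phi''(t)=-1.892-0.048t-0.648t^2-0.1t^3$.

Fix $W$ and evaluate \eqref{eq:polys} at $t=2I(W)-1$. By \eqref{eq:Istep},
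\[
2I(W^0)-1=t-\Delta+2\delta,\qquad 2I(W^1)-1=t+\Delta-2\delta .
\]
Let $\bar\Phi=\frac{1-\xi}{2}\Phi(W^0)+\frac{1+\xi}{2}\Phi(W^1)$. Then
\begin{equation}\label{eq:chainPhi}
\begin{split}
\bar\Phi&\stackrel{\rm(a)}{\le}\bar\phi+r\delta+1.97\big((1-\xi t)S-\Gamma(\xi)S^2-\delta\big)\\
&\stackrel{\rm(b)}{\le}\bar\phi+1.97\big((1-t^2)KS-\Gamma(\xi)S^2\big)+1.97\,MS\\
&\stackrel{\rm(c)}{\le}\bar\phi+\frac{1.97\,(1-t^2)^2K^2}{4\,\Gamma(\xi)}+1.97\,MS\\
&\stackrel{\rm(d)}{\le}M\,\Phi(W).
\end{split}
\end{equation}
Here, (a) bounds $\phi$ by its tangents at $t\pm\Delta$ and applies Lemma \ref{lm:comb}; (b) uses \eqref{eq:i}, $\delta\ge0$, and the definition of $M$; (c) maximizes the quadratic in parentheses over $S$; and (d) is \eqref{eq:ii}.

By H\"older's inequality with exponents $7/5$ and $7/2$,
\[
\frac{\Phi(W^0)^{5/7}+\Phi(W^1)^{5/7}}{2}\le\bar\Phi^{5/7}\left(\frac{(1-\xi)^{-5/2}+(1+\xi)^{-5/2}}{2}\right)^{2/7}.
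\]
By \eqref{eq:chainPhi} and \eqref{eq:iii}, the right side is at most $(0.79104\,\Phi(W))^{5/7}$. This proves \eqref{eq:contr}. Finally, $-\frac57\ln0.79104>0.16743>(\ln2)/4.14$, so Theorem \ref{th:pot} applies with $\mu=4.14$.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:concl}

By tracking the surplus together with the capacity, we have lowered the universal upper bound on the scaling exponent of polar codes from $4.63$ to $4.14$.

We have not determined the optimal universal exponent, and we do not claim that $4.14$ is tight. The lower bound $3.579$ of \cite{HAU14} and the bound $3.639$ of \cite{MHU16} for the BEC are unchanged. If the estimate $\mu\approx4$ for the Gaussian channel is accurate, then only about $0.14$ can still be gained in the universal upper bound. It is open whether $\mu\le4$ holds for every BMSC. It would also be interesting to know whether all non-erasure channels have the same scaling exponent.

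\appendix

\subsection{Proof of Lemma \ref{lm:step}}\label{app:step}

\begin{IEEEproof}
From \eqref{eq:series} and \eqref{eq:S}, we get $S=\sum_kb_kd_k$ and $m_1=I+L$. Moreover, $\delta$ is the variance of $d_k$, hence also of $m_k$, when $k$ has distribution $(w_k)$. In particular, $\delta\ge0$.

Let $\Theta_1,\Theta_2$ correspond to the two copies of $W$. Given $(Y_1,Y_2)$, the mean of $(-1)^{X_1\oplus X_2}$ is $\Theta_1\Theta_2$, so $m_k(W^0)=m_k^2$. Thus $I(W^0)=\sum_kw_km_k^2=I^2+\delta$, and \eqref{eq:chain} completes the proof of \eqref{eq:Istep}. Similarly,
\[
S(W^0)=\sum_kb_k(m_1^2-m_k^2)=2m_1S-\sum_kb_kd_k^2,
\]
which is \eqref{eq:S0}.

Given $(Y_1,Y_2)$, the sign $(-1)^{X_1\oplus X_2}$ equals $\pm1$ with probability $(1\pm\Theta_1\Theta_2)/2$. Once this sign is revealed, the mean of $(-1)^{X_2}$ becomes $(\Theta_2\pm\Theta_1)/(1\pm\Theta_1\Theta_2)$, and its variance becomes $(1-\Theta_1^2)(1-\Theta_2^2)/(1\pm\Theta_1\Theta_2)^2$. Averaging over the sign and expanding a geometric series, we find
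\[
1-m_1(W^1)=\mathbb E\left[\frac{(1-\Theta_1^2)(1-\Theta_2^2)}{1-\Theta_1^2\Theta_2^2}\right]=\sum_{k\ge0}(m_k-m_{k+1})^2,
\]
where $m_0=1$ and the fraction is read as $0$ if $|\Theta_1\Theta_2|=1$. Since $Z(W^1)=(1-m_1+S)^2$, it follows that
\[
S(W^1)=2(1-m_1)S+S^2-\sum_{k\ge1}(d_{k+1}-d_k)^2,
\]
which is \eqref{eq:S1}.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lm:comb}}\label{app:comb}

\begin{IEEEproof}
The sequence $(d_k)$ is bounded and non-decreasing, with $d_1=0$. We use no other property of it. Set
\[
p=1-\xi,\qquad q=1+\xi,\qquad a_k=d_{k+1}-d_k\ge0,\qquad g_k=pb_k-2w_k .
\]
By Lemma \ref{lm:step}, inequality \eqref{eq:comb} is equivalent to $Q_\xi\ge2\Gamma(\xi)S^2$, where
\[
Q_\xi=q\sum_{k\ge1}a_k^2+\sum_{k\ge2}g_kd_k^2-qS^2+4\xi SL+2L^2 .
\]
If $S=0$, then all $d_k$ vanish and there is nothing to prove. Otherwise, both sides are homogeneous of degree two in $(d_k)$, and we rescale the sequence so that $S=1$.

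The quantity $Q_\xi$ is affine in $\xi$. On an interval of length $0.15$, the function $2\Gamma$ exceeds its chord by at most $1.4\cdot0.075^2<0.008$. Hence, it suffices to prove that
\begin{equation}\label{eq:nodes}
Q_\xi\ge2\Gamma(\xi)+0.008\qquad\mbox{for }\xi\in\{0,\pm0.15,\pm0.3,\pm0.45\}.
\end{equation}

Fix one of these values, and take $\ell,\tau,x,y$ from Table \ref{tab:cert}. Let $f_k=\tau b_k-2(\xi+x)w_k$. As $L^2\ge2xL-x^2$ and $\sum_kb_kd_k=1$,
\begin{equation}\label{eq:lag}
Q_\xi\ge T_0+q\sum_{k\ge1}a_k^2+\sum_{k\ge2}(g_kd_k^2-2f_kd_k),\qquad T_0=2\tau-q-2x^2 .
\end{equation}
We bound the terms of large index first, and then we minimize over the finitely many remaining variables.

\emph{Large indices.} We have $g_k=2w_k(pk\bar b_k\ln2-1)$, and $k\bar b_k$ is increasing. In each column of the table, $p(\ell+1)\bar b_{\ell+1}\ln2>1$. Therefore, for $k>\ell$, we have $g_k\ge0$ and $g_kd_k^2\ge g_k(2yd_k-y^2)$. Define
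\[
F_k=\sum_{j>k}(f_j-yg_j)=2(y-\xi-x)\bar w_k-(py-\tau)\bar b_k,\qquad T_1=y^2(p\bar b_\ell-2\bar w_\ell).
\]
Summation by parts gives
\begin{equation}\label{eq:tail}
\begin{split}
q\sum_{k\ge\ell}a_k^2+\sum_{k>\ell}(g_kd_k^2-2f_kd_k)
&\ge-T_1-2F_\ell d_\ell+\sum_{k\ge\ell}(qa_k^2-2F_ka_k)\\
&\ge-T_1-2F_\ell d_\ell-\frac1q\sum_{k\ge\ell}(F_k)_+^2,
\end{split}
\end{equation}
where $(\cdot)_+$ is the positive part and the last step uses $a_k\ge0$.

To estimate the last sum, note that $\frac{1}{2j(2j-1)}\le\frac1{4j-3}-\frac1{4j+1}$, so $\bar w_k\le1/((4k+1)\ln2)$. Also, $\bar b_k^2(k+\frac14)$ is increasing, because $(2k+1)^2(4k+5)=(2k+2)^2(4k+1)+1$. It follows that, for $k\ge\ell$,
\[
F_k\le\frac{c_1}{k+1/4}-\frac{c_2}{\sqrt{k+1/4}},\qquad c_1=\frac{y-\xi-x}{2\ln2}>0,\quad c_2=(py-\tau)\bar b_\ell\sqrt{\ell+1/4}>0 .
\]
The function $c_1/v-c_2/\sqrt v$ is decreasing and convex where it is positive. Thus, the square of its positive part is convex on $v>0$, and its value at $k+\frac14$ is at most its integral over $[k-\frac14,k+\frac34]$. With $\rho=c_1/(c_2\sqrt{\ell-1/4})$, which exceeds $1$ in every column, we obtain
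\begin{equation}\label{eq:T2}
\frac1q\sum_{k\ge\ell}(F_k)_+^2\le\frac1q\int_{\ell-1/4}^\infty\Big(\frac{c_1}{v}-\frac{c_2}{\sqrt v}\Big)_+^2dv=\frac{c_2^2}{q}\big(\rho^2-4\rho+3+2\ln\rho\big)=:T_2 .
\end{equation}

\emph{Small indices.} It remains to bound
\begin{equation}\label{eq:head}
q\sum_{k=1}^{\ell-1}(d_{k+1}-d_k)^2+\sum_{k=2}^{\ell}(g_kd_k^2-2f_kd_k)-2F_\ell d_\ell .
\end{equation}
Set $G_\ell=g_\ell$, $J_\ell=f_\ell+F_\ell$, and, for $k=\ell-1,\dots,2$,
\begin{equation}\label{eq:rec}
G_k=g_k+\frac{qG_{k+1}}{q+G_{k+1}},\qquad J_k=f_k+\frac{qJ_{k+1}}{q+G_{k+1}} .
\end{equation}
These numbers are listed in Table \ref{tab:rec}, and $q+G_k>0$ throughout. Whenever $q+G>0$,
\[
\min_{v\in\mathbb R}\big\{q(v-d)^2+Gv^2-2Jv\big\}=\frac{qG}{q+G}d^2-\frac{2qJ}{q+G}d-\frac{J^2}{q+G}.
\]
We use this identity to eliminate $d_\ell,\dots,d_2$ in turn. Since $d_1=0$, the expression \eqref{eq:head} is at least $-T_3$, where $T_3=\sum_{k=2}^\ell J_k^2/(q+G_k)$.

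Together with \eqref{eq:lag}--\eqref{eq:T2}, this gives $Q_\xi\ge T_0-T_1-T_2-T_3$. The last two rows of Table \ref{tab:cert} now prove \eqref{eq:nodes}.
\end{IEEEproof}

\begin{table}[ht]
\centering
\caption{Parameters and resulting bounds for the seven values of $\xi$.}\label{tab:cert}
$\begin{array}{c|ccccccc}
\xi&-0.45&-0.3&-0.15&0&0.15&0.3&0.45\\\hline
\ell&6&6&6&6&9&13&21\\
\tau&2.36&2.44&2.45&2.42&2.36&2.23&2.04\\
x&0.50&0.48&0.45&0.42&0.40&0.37&0.34\\
y&2.38&2.60&2.80&3.05&3.40&3.80&4.35\\\hline
\rho\approx&1.1392&1.3732&1.7318&2.2268&2.3247&2.6066&2.8348\\
T_0=&3.6700&3.7192&3.6450&3.4872&3.2500&2.8862&2.3988\\
T_1\le&1.2002&1.2035&1.1305&1.0266&0.9217&0.7807&0.6315\\
T_2\le&0.0012&0.0110&0.0378&0.0824&0.0617&0.0582&0.0486\\
T_3\le&1.1229&1.0727&1.0260&0.9708&0.9617&0.9080&0.8170\\\hline
Q_\xi\ge&1.3457&1.4320&1.4507&1.4074&1.3049&1.1393&0.9017\\
2\Gamma(\xi)+0.008&1.3439&1.4276&1.4483&1.4060&1.3007&1.1324&0.9011
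\end{array}$
\end{table}

\begin{table}[ht]
\centering
\caption{The pairs $10^4G_k,\ 10^4J_k$ of the recursion \eqref{eq:rec}, each displayed to within $1$.}\label{tab:rec}
$\begin{array}{c|r|r|r|r|r|r|r}
k&\xi=-0.45&-0.3&-0.15&0&0.15&0.3&0.45\\\hline
2&-457,\ 6270&-856,\ 6556&-1276,\ 6707&-1710,\ 6722&-2193,\ 6537&-2759,\ 6107&-3431,\ 5361\\
3&138,\ 3527&-76,\ 3896&-298,\ 4213&-526,\ 4459&-792,\ 4572&-1123,\ 4504&-1533,\ 4213\\
4&201,\ 2177&74,\ 2571&-55,\ 2951&-186,\ 3288&-351,\ 3515&-573,\ 3589&-861,\ 3478\\
5&154,\ 1316&83,\ 1731&11,\ 2151&-61,\ 2544&-165,\ 2835&-322,\ 2988&-540,\ 2973\\
6&79,\ 697&48,\ 1129&17,\ 1581&-14,\ 2014&-76,\ 2350&-190,\ 2555&-360,\ 2602\\
7&&&&&-32,\ 1981&-114,\ 2224&-250,\ 2316\\
8&&&&&-11,\ 1687&-68,\ 1961&-178,\ 2087\\
9&&&&&-2,\ 1444&-40,\ 1744&-128,\ 1898\\
10&&&&&&-22,\ 1561&-94,\ 1738\\
11&&&&&&-11,\ 1404&-68,\ 1601\\
12&&&&&&-4,\ 1267&-50,\ 1482\\
13&&&&&&-1,\ 1145&-36,\ 1377\\
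14&&&&&&&-26,\ 1284\\
15&&&&&&&-18,\ 1199\\
16&&&&&&&-12,\ 1123\\
17&&&&&&&-8,\ 1053\\
18&&&&&&&-5,\ 989\\
19&&&&&&&-3,\ 930\\
20&&&&&&&-1,\ 876\\
21&&&&&&&0,\ 825
\end{array}$
\end{table}

\subsection{Proof of Lemma \ref{lm:poly}}\label{app:poly}

\begin{IEEEproof}
We reduce each claim to the non-negativity of a polynomial, and then we certify the three polynomials by the same test.

Inequality \eqref{eq:i} states that $A_1(t)=1.97-r$ is non-negative on $[-1,1]$.

For \eqref{eq:ii}, expanding \eqref{eq:polys} gives
\[
M=0.791-0.152\,t^2-0.099\,t^4+0.031\,t^6-0.021\,t^8
\]
and the exact identity $M\phi(t)-\bar\phi=(1-t^2)^2U(t)$, where
\begin{align*}
U(t)={}&0.030875+0.023054\,t^2-0.020449\,t^4+0.01722\,t^6+0.001134\,t^8\\
&+0.0030820625\,t+0.0063885625\,t^3-0.0009565625\,t^5\\
&-0.0005223125\,t^7+0.00008625\,t^9 .
\end{align*}
Thus, it suffices that $A_2(t)=\Gamma(\xi)U(t)-0.4925K^2$ be non-negative on $[-1,1]$.

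For \eqref{eq:iii}, let $s=t^2$ and $v=\xi^2=s(0.33+0.12s)^2\le0.2025$. Set $H=\frac12\big((1+\xi)^{5/2}+(1-\xi)^{5/2}\big)$. The claim is that $MH^{2/5}\le0.79104(1-v)$. As $\binom{5/2}{2j}<0$ for $j\ge2$, we have $H\le1+\frac{15}{8}v-\frac{5}{128}v^2$. Hence,
\begin{align*}
H^{2/5}&\stackrel{\rm(a)}{\le}\big(1+\tfrac{15}{8}v\big)^{2/5}-0.0125\,v^2\\
&\stackrel{\rm(b)}{\le}1+0.75\,v-0.434\,v^2+0.422\,v^3\\
&\stackrel{\rm(c)}{\le}1+0.08168\,s+0.05426\,s^2+0.00386\,s^3-0.0022\,s^4=:B(s).
\end{align*}
Here, (a) uses the tangent of the concave function $u^{2/5}$ at $u=1+\frac{15}{8}v\le1.38$, where the slope is at least $0.32$. Step (b) uses the Taylor bound $(1+u)^{2/5}\le1+\frac25u-\frac3{25}u^2+\frac8{125}u^3$ for $u\ge0$. For (c), expand the second line in powers of $s$. The coefficients of $s,\dots,s^4$ are at most $0.081675$, $0.054254$, $0.003859$, and $-0.002894$. The higher ones are non-negative with sum below $0.000691$, and $s^j\le s^4$ for $j\ge4$. Since $M>0$, it suffices that $A_3(s)=0.79104(1-v)-MB(s)$, a polynomial in $s$, be non-negative on $[0,1]$.

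\begin{table}[ht]
\centering
\caption{Coefficient of degree $j$ in $10^4A_1(t)$, $10^4A_2(t)$, and $10^4A_3(s)$, to within $0.001$.}\label{tab:coef}
$\begin{array}{c|rrr||c|rrr}
j&10^4A_1&10^4A_2&10^4A_3&j&10^4A_1&10^4A_2&10^4A_3\\\hline
0&240&0.687&0.400&8&-388.8&10.439&-0.462\\
1&-694.1125&-3.521&12.469&9&-85.3125&-5.117&0\\
2&503.6&71.291&58.453&10&0&-6.197&0\\
3&-42.4&14.477&-291.104&11&-3.75&-0.015&0\\
4&643.2&-209.045&261.666&12&0&-4.562&0\\
5&374.725&-3.470&0.810&13&0&0.005&0\\
6&-270&159.132&8.020&14&0&-0.114&0\\
7&126.85&-14.717&1.493&15&0&-0.009&0
\end{array}$
\end{table}

The polynomials $A_1,A_2,A_3$ have degrees $11$, $15$, $8$, and their coefficients are given in Table \ref{tab:coef}. Let $\sigma_j$ denote the sum of the coefficients of degree at most $j$ of a polynomial in $u$. On $[0,1)$, that polynomial equals $(1-u)\sum_{j\ge0}\sigma_ju^j$. So it is non-negative on $[0,1]$ if all $\sigma_j\ge0$. We apply this test to the following five differences:
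\[
\begin{array}{l|c}
\mbox{polynomial}&\min_j\sigma_j\mbox{ exceeds}\\\hline
10^4A_1(u)-100(1-2u)^2(2+u+u^2)&3\\
10^4A_1(-u)&200\\
10^4A_2(u)-(1-u)(0.6-3u+4u^2)-u^2(u-0.86)^2(86+225u+124u^2-20u^3)&0.08\\
10^4A_2(-u)-u^2(u-0.78)^2(117+282u+186u^2+15u^3)&0.2\\
10^4A_3(u)-u(u-0.61)^2(34+269u+8u^2+6u^3)&0.05
\end{array}
\]
The right column already allows for the rounding in Table \ref{tab:coef}. Every subtracted term is non-negative on $[0,1]$; in particular, $0.6-3u+4u^2$ has negative discriminant. Therefore, $A_1,A_2\ge0$ on $[-1,1]$ and $A_3\ge0$ on $[0,1]$, as required.
\end{IEEEproof}

\end{document}
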